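\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Xf}{\mathfrak{X}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title[Additive functionals of Markov chains]{Invariance principle for additive functionals of Markov chains: a criterion and optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

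\begin{abstract}
We consider non-negative additive functionals of Markov chains whose finite-dimensional distributions converge to those of a Markov process. We give a necessary and sufficient condition, in terms of characteristics, for their convergence in mean to a continuous additive functional. It requires no Markov coupling, no continuity or boundedness of the characteristics, and no Kato condition. We also find the rate of convergence under an arbitrary coupling. Let the characteristics over time $h$ be $O(h^a)$, $0<a<1$, and let them differ by $\eps$ along the trajectories. Then, for a small time step, the worst-case error has exact order $\eps^{a/(a+2)}$. If the limiting characteristics are continuous along the trajectories, the exact order is $\eps^{1/3}\log^{2/3}(1/\eps)$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that Markov chains $X_n$ with time step $1/n$ converge in distribution to a Markov process $X$, and that each chain carries a non-negative additive functional $\phi_n$. We ask when $\phi_n$ converges to a given continuous additive functional $\phi$ of $X$, and how fast. For $W$-functionals of a single process, Dynkin's theorem (\cite{dynkin}, Theorem 6.4) says that uniform convergence of the characteristics, that is, of the conditional means, is sufficient. The estimate behind it bounds the distance between two functionals by the square root of the distance between their characteristics. This estimate needs a common filtration in which the Markov property holds.

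Kartashov and Kulik (\cite{KK}, Theorem 1) extended Dynkin's theorem to chains. They assume that the summands of $\phi_n$ are uniformly small, that the characteristics converge uniformly to a uniformly continuous limit, and that $X_n$ provides a \emph{Markov approximation} of $X$. The last assumption means that $X_n$ and $X$ have a close coupling in which both remain Markov with respect to the joint filtration. Later, they treated local conditions on the characteristics \cite{KK2}, and Kartashov \cite{Kar} gave sufficient conditions under general assumptions on the convergence of the processes. Kulik \cite{Kul} treated difference approximations of diffusions and measures of the Kato class. More recently, Noda \cite{Noda} proved convergence on varying spaces from convergence of heat kernels and Revuz measures together with a uniform local Kato condition. These results give sufficient conditions. Rates are known for one fixed process \cite{GK,Noda1} and for difference approximations of diffusions \cite{Gan}.

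Our first result, Theorem \ref{t1}, is a necessary and sufficient condition. Its only standing assumption on the approximation is convergence of finite-dimensional distributions. The condition has two parts: convergence of the characteristics along the trajectories, and a Lindeberg-type condition that replaces the Kato condition. It contains the theorem of \cite{KK}, and it reaches limit functionals whose characteristics are infinite on a dense subset of a ball.

Our second result, Theorem \ref{t2}, is an analogue of Dynkin's estimate for an \emph{arbitrary} coupling. The square root bound is then false. In general the rate depends on the size of the characteristics over short times. If the limiting characteristics are continuous along the trajectories, there is a universal bound $(\eps\log^2N)^{1/3}$, plus the error of a partition of the time interval into $N$ cells. Here $\eps$ is the discrepancy of the characteristics. Theorem \ref{t3} shows that both rates are optimal, including the power of the logarithm.

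The proof of the criterion combines Dynkin's second moment bound with the approximation of an increasing process by sums of conditional increments, which is familiar from the Doob--Meyer theorem \cite{Rao}. Qualitative results on convergence of compensators and filtrations in the same spirit are in \cite{Slo,CMS,Mem}. The cube root estimate uses a dyadic decomposition of Rademacher--Menshov type and a randomized stopping rule whose outcome depends stably on the path. This rule was suggested by the martingales of Az\'ema and Yor \cite{AY}. The lower bounds use Le Cam's two-point method.

The paper is organized as follows. Section 2 fixes the setting, and Section 3 contains the criterion. Section 4 proves the upper bounds for the rate, and Section 5 the lower bounds. Section 6 restates the criterion in terms of transition probabilities and applies it to random walks.

\section{Couplings}

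Let $(\Xf,\rho)$ be a Polish space. Let $X$ be a Markov process in $\Xf$ with right-continuous trajectories and completed natural filtration $\{\Fc_t\}$. Its additive functional $\phi^{s,t}=\phi^{0,t}-\phi^{0,s}$ is adapted, continuous and non-negative, and $E\phi^{0,t}<\infty$. Let $X_n$ be a Markov chain indexed by the grid $\frac1n\ZZ_+$, with natural filtration $\{\Fc^n_t\}$. For a fixed $L\ge1$ and functions $F_n\ge0$, put
\[
\xi_{n,k}=F_n\Bigl(X_n\bigl(\tfrac kn\bigr),\dots,X_n\bigl(\tfrac{k+L-1}n\bigr)\Bigr),\qquad
\phi_n^{s,t}=\sum_{k:\,s\le k/n<t}\xi_{n,k},
\]
and assume that $E\xi_{n,k}<\infty$. Let $\psi_n^{0,t}$ be the linear interpolation of $\phi_n^{0,t}$ between grid points, and let $\psi_n^{s,t}=\psi_n^{0,t}-\psi_n^{0,s}$. We view $\psi_n$ and $\phi$ as elements of $C(\TT,\RR^+)$, where $\TT=\{(s,t):0\le s\le t\}$. The characteristics $f,f_n$ and their values $Z,Z_n$ along the trajectories are given by
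\[
Z^{s,t}=f^{s,t}(X(s))=E[\phi^{s,t}|\Fc_s],\qquad
Z_n^{s,t}=f_n^{s,t}(X_n(s))=E[\phi_n^{s,t}|\Fc^n_s].
\]
In the second formula $s$ is a grid point. We write $\|\cdot\|$ for the supremum norm on $\Xf$ and $\|\cdot\|_2$ for the $L_2$ norm of a random variable.

Fix a countable dense set $D\subset\RR^+$ containing $0$. For each $s\in D$ fix grid points $s^n\to s$, with $0^n=0$. Put $\bX=(X(s))_{s\in D}$ and $\bX_n=(X_n(s^n))_{s\in D}$. In Sections 2, 3 and 6 we assume that
\be\label{fdd}
\bX_n\Rightarrow\bX\quad\text{in }\Xf^D,
\ee
which is convergence of finite-dimensional distributions.

\begin{dfn}
A \emph{coupling} is a realization of $X,X_1,X_2,\dots$ on one probability space such that $\bX_n\to\bX$ in probability.
\end{dfn}

A coupling exists, even with almost sure convergence. Indeed, apply Skorokhod's representation theorem to \eqref{fdd} and add the remaining values of the chains by means of regular conditional distributions. Each process keeps its own filtration, and nothing is assumed about the joint one. Fix a coupling and put
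\[
d_n(T)=\sup_{t\le T}|\psi_n^{0,t}-\phi^{0,t}|.
\]
The convergence that we study is
\be\label{conv}
E\,d_n(T)\to0\quad\text{for every }T.
\ee
The next lemma shows that it does not depend on the coupling.

\begin{lem}\label{l1}
Each of the following statements is equivalent to \eqref{conv}.
\begin{enumerate}
\item[(i)] $(\bX_n,\psi_n)\Rightarrow(\bX,\phi)$ in $\Xf^D\times C(\TT,\RR^+)$, and $E\phi_n^{0,t^n}\to E\phi^{0,t}$ for all $t\in D$.
\item[(ii)] $\phi_n^{0,t^n}\to\phi^{0,t}$ in $L_1$ for all $t\in D$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly \eqref{conv} implies (i). Assume (i), and put $\zeta_n=\phi_n^{0,t^n}$, $\zeta=\phi^{0,t}$. By right-continuity, $\zeta$ is a function of $\bX$. Given $c>0$, choose a bounded continuous $G$ with $E(|\zeta-G(\bX)|\wedge1)<c$. Then $E(|\zeta_n-G(\bX_n)|\wedge1)<c$ for large $n$, and $G(\bX_n)\to G(\bX)$ in probability. Hence $\zeta_n\to\zeta$ in probability, and (ii) follows from Scheff\'e's lemma.

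Assume (ii). Take a partition $\{t_j\}\subset D$ of an interval $[0,T']$, $T'>T$, with mesh less than $h$. By monotonicity, for large $n$,
\[
d_n(T)\le\max_j|\phi_n^{0,t_j^n}-\phi^{0,t_j}|+\sup_{s\le T'}\phi^{s,s+h}.
\]
The mean of the last term tends to zero with $h$, by dominated convergence.
\end{proof}

If the trajectories of $X_n$ converge weakly in the uniform or Skorokhod topology, we can choose $D$ and the coupling so that they converge almost surely. Then \eqref{conv} gives joint convergence in that topology.

\begin{ex}\label{e1}
Markov approximation in the sense of \cite{KK} implies \eqref{fdd}. Indeed, a diagonal argument gives integers $K_n=o(n)$ and joint realizations in which $X_n$ and $X$ are close in probability, locally uniformly, at the multiples of $K_n/n$. Take for $s^n$ the least such multiple not less than $s$, and use the right-continuity of $X$. The joint Markov property is not used here.
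\end{ex}

\begin{ex}\label{e2}
Let $\Xf=[0,1]$ and $X\equiv0$.

(a) Let $X_n\equiv1/n$, $F_n(x)=\frac1n\1_{x>0}$ and $\phi^{s,t}=\int_s^t\1_{X(r)>0}\,dr$. Then $\sup F_n\to0$ and $f_n\to f$ uniformly, but $\psi_n^{0,t}=t$ and $\phi^{0,t}=0$. So Dynkin's theorem does not extend verbatim to varying processes.

(b) Let $\phi^{s,t}=t-s$. The chain starts at $0$ and leaves $0$ with probability $1/n$ at each step. It then visits $l=\lfloor\sqrt n\rfloor$ distinct points of $(0,1/n]$ in turn, collects $1/l$ at each, and returns. Then $\sup F_n\to0$ and $Z_n^{s^n,t^n}\to t-s$ in $L_1$, but the limit of $\phi_n$ is a Poisson process. So many small summands can merge into a jump.
\end{ex}

\section{Main theorem}

For a partition $\pi=\{0=t_0<\dots<t_N=T\}\subset D$ with mesh $|\pi|$, put
\[
\Sigma(\pi)=\sum_{j<N}Z^{t_j,t_{j+1}},\qquad \Sigma_n(\pi)=\sum_{j<N}Z_n^{t_j^n,t_{j+1}^n}.
\]

\begin{thm}\label{t1}
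Assume \eqref{fdd}. Then \eqref{conv} holds if and only if the following two conditions hold.
\begin{enumerate}
\item[1.] For all $c,T>0$,
\be\label{lind}
\lim_{h\to0+}\limsup_{n\to\infty}E\sum_{k<nT}\xi_{n,k}\,\1\bigl\{\xi_{n,k}+Z_n^{k/n,\,k/n+h}>c\bigr\}=0.
\ee
\item[2.] For every positive $T\in D$, the partitions of $[0,T]$ satisfy
\[
\lim_{|\pi|\to0}\limsup_{n\to\infty}E|\Sigma_n(\pi)-\Sigma(\pi)|=0.
\]
\end{enumerate}
Condition 2 follows from
\begin{enumerate}
\item[$2'$.] $Z_n^{s^n,t^n}\to Z^{s,t}$ in $L_1$ for all $s<t$ in $D$.
\end{enumerate}
Suppose in addition that the conditional distributions converge, that is,
\be\label{ext}
E[G(\bX_n)|\Fc^n_{s^n}]\to E[G(\bX)|\Fc_s]\quad\text{in probability}
\ee
for all $s\in D$ and all bounded continuous $G$ depending on finitely many coordinates. Then \eqref{conv} is equivalent to conditions 1 and $2'$.
\end{thm}

\begin{rem}
If $\sup F_n\to0$ and the uniform Kato condition
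\[
\lim_{h\to0+}\limsup_{n\to\infty}\sup_k\|f_n^{k/n,\,k/n+h}\|=0
\]
holds, then the sum in \eqref{lind} vanishes for small $h$ and large $n$. Condition 1 allows points with large characteristics, provided that the functional collects little there. By Example \ref{e2}(b), the term $Z_n$ in \eqref{lind} cannot be omitted. Condition \eqref{ext} is automatic for random walks converging to a L\'evy process, by independence of increments.
\end{rem}

\begin{rem}
The proof uses only that $\xi_{n,k}\ge0$ is known at time $(k+L-1)/n$, and that $Z_n,Z$ are conditional means. So the theorem applies to continuous-time processes $X_n$, with $\xi_{n,k}$ the increments of their functionals. It also applies to the truncated processes $\phi_n^{0,t}\wedge R$ and $\phi^{0,t}\wedge R$. By Lemma \ref{l1}, conditions 1 and 2 for all these truncations are necessary and sufficient for $(\bX_n,\psi_n)\Rightarrow(\bX,\phi)$, with no requirement on the means.
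\end{rem}

\begin{proof}[Proof of the theorem]
We start with two estimates. The second is a version of Lemma 6.4 of \cite{dynkin}.

\begin{lem}\label{l2}
Let $\{\Gc_j\}$ be a filtration, and let $\Delta_j=\Delta_j'+\Delta_j''$, $0\le j<N$, where both summands are non-negative, integrable and $\Gc_{j+L}$-measurable. Then
\[
E\max_{j\le N}\Bigl|\sum_{i<j}(\Delta_i-E[\Delta_i|\Gc_i])\Bigr|
\le2\Bigl(L\sum_jE(\Delta_j')^2\Bigr)^{1/2}+2\sum_jE\Delta_j''.
\]
\end{lem}

\begin{proof}
For $i$ in a fixed residue class modulo $L$, the variables $\Delta_i'-E[\Delta_i'|\Gc_i]$ are martingale differences. Apply Doob's inequality to each class and add the results by the Cauchy inequality. For $\Delta''$ use the triangle inequality.
\end{proof}

\begin{lem}\label{l3}
Let $\xi_k\in[0,\kappa]$ be $\Gc_{k+L}$-measurable, and let $E[\xi_k+\dots+\xi_l|\Gc_k]\le\kappa$ for all $k\le l$, with $l$ fixed. Then $\Delta=\sum_{k\le l}\xi_k$ satisfies $E\Delta^2\le2(L+1)\kappa E\Delta$. Similarly, if $Z^{s,t}\le\kappa$ for all $s\in[r,t]$, then $E(\phi^{r,t})^2\le2\kappa E\phi^{r,t}$.
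\end{lem}

\begin{proof}
We have $\Delta^2\le2\sum_k\xi_k\bigl(L\kappa+\sum_{k+L\le i\le l}\xi_i\bigr)$. Condition the $k$-th term on $\Gc_{k+L}$. For the second statement, continuity gives $(\phi^{r,t})^2=\lim2\sum_i\phi^{s_{i-1},s_i}\phi^{s_i,t}$ along partitions $\{s_i\}$ of $[r,t]$ with vanishing mesh. Condition the $i$-th term on $\Fc_{s_i}$ and use Fatou's lemma.
\end{proof}

Apply Lemma \ref{l2} with $L=1$, $\Delta_j=\phi^{t_j,t_{j+1}}$ and $\Delta_j'=\Delta_j\1_{\Delta_j\le c}$. This gives
\[
E|\phi^{0,T}-\Sigma(\pi)|\le2(cE\phi^{0,T})^{1/2}+2E\bigl[\phi^{0,T};\max_j\Delta_j>c\bigr].
\]
Since $\phi$ is continuous and $c$ is arbitrary,
\be\label{riem}
\lim_{|\pi|\to0}E|\phi^{0,T}-\Sigma(\pi)|=0.
\ee

Next, we show that condition 1 and boundedness of $E\phi_n^{0,T^n}$ imply
\be\label{riemn}
\lim_{|\pi|\to0}\limsup_{n\to\infty}E|\phi_n^{0,T^n}-\Sigma_n(\pi)|=0.
\ee
Fix $c>0$ and $h>|\pi|$. For large $n$ the cells $[t_j^n,t_{j+1}^n)$ are non-empty and shorter than $h$. Call the index $k$ \emph{bad} if the indicator in \eqref{lind} equals one. Put $\xi_k'=0$ for bad $k$ and $\xi_k'=\xi_{n,k}$ otherwise. Then $\xi_k'\le c$.

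Let $k/n$ lie in the $j$-th cell, and let $\tau$ be the first index $i\ge k$ in this cell with $Z_n^{i/n,\,i/n+h}\le c$. It is a stopping time, and $\xi_i'=0$ for $k\le i<\tau$. Conditioning at $\tau$, we get
\[
E\Bigl[\sum_{k\le i<nt_{j+1}^n}\xi_i'\Bigm|\Fc^n_{k/n}\Bigr]
\le E\bigl[Z_n^{\tau/n,\,\tau/n+h}\1_{\tau<\infty}\bigm|\Fc^n_{k/n}\bigr]\le c.
\]
Let $\Delta_j'$ be the sum of $\xi_k'$ over the $j$-th cell, and let $\Delta_j''$ be the sum of $\xi_{n,k}$ over its bad indices. Lemmas \ref{l2} and \ref{l3} give
\[
E|\phi_n^{0,T^n}-\Sigma_n(\pi)|\le2\bigl(2L(L+1)c\,E\phi_n^{0,T^n}\bigr)^{1/2}
+2E\sum_{k<n(T+1)}\xi_{n,k}\1\{k\text{ is bad}\}.
\]
Let $n\to\infty$, $|\pi|\to0$, $h\to0$ and $c\to0$, in this order. This proves \eqref{riemn}.

Assume conditions 1 and 2. The means $E\phi_n^{0,T^n}=E\Sigma_n(\pi)$ are bounded by condition 2. Hence \eqref{riem}, \eqref{riemn} and condition 2 give $\phi_n^{0,T^n}\to\phi^{0,T}$ in $L_1$. By Lemma \ref{l1}, \eqref{conv} holds.

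Conversely, assume \eqref{conv}, and put $w_n(h)=\sup_{s\le T}\psi_n^{s,s+2h}$. Then
\[
\lim_{h\to0}\limsup_{n\to\infty}Ew_n(h)=0.
\]
For $h\ge1/n$ and $k<nT$ we have $\xi_{n,k}\le w_n(h)$ and $Z_n^{k/n,\,k/n+h}\le E[w_n(h)|\Fc^n_{k/n}]$. By the Markov and Doob inequalities, a bad index $k<nT$ exists with probability at most $4Ew_n(h)/c$. The variables $\phi_n^{0,T}$ are uniformly integrable, so condition 1 follows. Condition 2 now follows from \eqref{conv}, \eqref{riem} and \eqref{riemn}.

Clearly $2'$ implies 2. Finally, assume \eqref{conv} and \eqref{ext}. Given $c>0$, choose $G$ as in \eqref{ext} with $E|\phi^{s,t}-G(\bX)|<c$. Then $E|\phi_n^{s^n,t^n}-G(\bX_n)|<c$ for large $n$. Taking conditional expectations in each filtration, we get $\limsup_nE|Z_n^{s^n,t^n}-Z^{s,t}|\le2c$. This proves $2'$.
\end{proof}

By Example \ref{e1}, the following corollary contains Theorem 1 of \cite{KK}. We do not claim the removal of Markov approximation in itself as new; compare \cite{Kar}.

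\begin{cor}
Assume \eqref{fdd}. Let $X$ be homogeneous and let $\phi$ be a $W$-functional, so that $f^{s,t}=f^{0,t-s}$ is bounded. Suppose that $\sup F_n\to0$, and that $\|f_n^{s,t}-f^{s,t}\|\to0$ uniformly over grid points $s$ and $s<t\le T$, for each $T$. If $f^{s,t}$ is almost surely continuous at the point $X(s)$ for all $s<t$ in $D$, then \eqref{conv} holds. This continuity is automatic when $X$ is strong Feller.
\end{cor}

\begin{proof}
We have $\|f^{0,1/n}\|\le\sup F_n+\|f_n^{0,1/n}-f^{0,1/n}\|\to0$. So the uniform Kato condition holds, and with it condition 1. Let $P_t$ be the semigroup of $X$. The identity $f^{0,t+h}=f^{0,t}+P_tf^{0,h}$ gives $\|f_n^{s^n,t^n}-f^{s,t}\|\to0$, and $2'$ follows by bounded convergence. In the strong Feller case, $f^{0,t}$ is the uniform limit of the continuous functions $P_hf^{0,t-h}=f^{0,t}-f^{0,h}$.
\end{proof}

\section{The rate of convergence}

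In this section $n$ and a grid point $T$ are fixed, and $X_n$, $X$ are realized on one probability space in an arbitrary way. Assume that $Z^{s,t}\le K$ and $Z_n^{s,t}\le K$ for $s\le t\le T$. Take a partition $0=t_0<\dots<t_N=T$ by grid points. Let $\kappa$ be a constant that bounds all $\xi_{n,k}$, $k<nT$, and that bounds $Z^{s,t}$ and $Z_n^{s,t}$ whenever $s$ and $t$ lie in one closed cell. Write $[s]=\lfloor ns\rfloor/n$. The discrepancy of the characteristics is measured by
\[
\eps_1=\max_{s,t}E|Z_n^{s,t}-Z^{s,t}|,\qquad
\eps_2=\|\Ec\|_2,\qquad \Ec=\sup_{s,t}|Z_n^{[s],t}-Z^{s,t}|.
\]
Here $s\le t\le T$ and $t$ is a grid point; in the definition of $\eps_1$ so is $s$.

\begin{thm}\label{t2}
There is a constant $C$, depending only on $L$, such that the following hold.
\begin{enumerate}
\item[(a)] $E\,d_n(T)\le C\sqrt{K\kappa}+N\eps_1$.
\item[(b)] If $s\mapsto Z^{s,t}$ is almost surely continuous for each $t$, then
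\[
E\,d_n(T)\le C\sqrt{K\kappa}+C\bigl(K^2\eps_2\log^2(2N)\bigr)^{1/3}.
\]
\end{enumerate}
\end{thm}

\begin{rem}
The hypothesis of (b) holds if $X$ has continuous trajectories and $f^{s,t}(x)$ is continuous in $(s,x)$. No regularity is required of the chain. In the setting of \cite{KK}, the functions $f^{s,t}$ have a common modulus of continuity $G$, and
\[
\Ec\le\sup_{s,t}\|f_n^{s,t}-f^{s,t}\|+\|f^{0,1/n}\|+G\Bigl(\sup_{s\le T}\rho\bigl(X_n([s]),X(s)\bigr)\Bigr).
\]
\end{rem}

\begin{cor}\label{c2}
Let $T=1$, $0<a\le1$ and $0<\eps\le1/2$. Suppose that
\be\label{hold}
Z^{s,t}\le K(t-s)^a,\qquad Z_n^{s,t}\le K(t-s)^a,\qquad \xi_{n,k}\le Kn^{-a},
\ee
where the second bound is required at grid points. If $\eps_1\le\eps$, then
\[
E\,d_n(1)\le C\bigl(\eps^{a/(a+2)}+n^{-a/2}\bigr).
\]
If $Z$ is continuous as in (b) and $\eps_2\le\eps$, then
\[
E\,d_n(1)\le C\bigl(\eps^{1/3}\log^{2/3}(1/\eps)+n^{-a/2}\bigr).
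\]
Here $C$ depends only on $K,L,a$.
\end{cor}

To obtain the corollary, use cells of length at most $2/N$, with $N=n\wedge\lceil\eps^{-2/(a+2)}\rceil$ in (a) and $N=n\wedge\lceil\eps^{-1/a}\rceil$ in (b).

Part (a) follows directly from Lemmas \ref{l2} and \ref{l3}. Part (b) rests on the following proposition, which does not involve the Markov property.

\begin{prop}\label{p1}
Let $\{\Fc_s\}$ be a filtration satisfying the usual conditions, and let $\Delta_0,\dots,\Delta_{N-1}\ge0$ be integrable. Suppose that the martingales
\[
Y_{ij}(s)=E[\Delta_i+\dots+\Delta_{j-1}|\Fc_s],\qquad 0\le s\le t_i,\quad 0\le i\le j\le N,
\]
are continuous and bounded by $K$. Put $A(j)=\sum_{i<j}Y_{i,i+1}(t_i)$. Let $\Fc',\Delta',Y',A'$ be another such system on the same probability space. Put
\[
e=\max_{i,j}\sup_{s\le t_i}|Y_{ij}(s)-Y'_{ij}(s)|,\qquad m=\log_2(2N).
\]
Then, with an absolute constant $C$,
\[
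E\max_j|A(j)-A'(j)|\le C\bigl(K^2m^2\|e\|_2\bigr)^{1/3}.
\]
\end{prop}

\begin{proof}
We split $A$ into a small martingale and a part that depends stably on the paths of the $Y_{ij}$. The construction is described for the first system, and primes denote the same objects for the second.

Cut $[0,T]$ at a partition point into two parts whose numbers of cells differ by at most one. Repeat this until only single cells remain. A \emph{node} is an interval $I=[\alpha,\gamma]$ that gets cut, and $\beta$ denotes its cutting point. There are at most $m$ generations of nodes. For $s\in[\alpha,\beta]$, let $Y_I(s)$ be the martingale $Y_{ij}(s)$ with $t_i=\beta$ and $t_j=\gamma$.

Let $s\in[\alpha,\beta)$ belong to the cell $[t_l,t_{l+1})$. The nodes $\tilde I\subset I$ with $\tilde\alpha\le s<\tilde\beta$ are nested, and their right parts $[\tilde\beta,\tilde\gamma]$ tile $[t_{l+1},\gamma]$. Therefore
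\be\label{U}
U_I(s):=\sum_{\tilde I\subset I:\ \tilde\alpha\le s<\tilde\beta}Y_{\tilde I}(s)=Y_{l+1,j}(s).
\ee
Put $U_I(\beta)=Y_I(\beta)$. Then $U_I$ is a right-continuous supermartingale with only downward jumps, and $0\le Y_I\le U_I\le K$. Let $S_I(s)=\sup_{\alpha\le r\le s}U_I(r)$ and $S_I^*=S_I(\beta)$. The maximal inequality and the fact that nodes of one generation do not overlap give
\be\label{max}
P(S_I^*>b\,|\,\Fc_\alpha)\le U_I(\alpha)/b,\qquad \sum_IEU_I(\alpha)\le mK.
\ee
Put $s_I=(s\vee\alpha)\wedge\beta$ and $W(s)=\sum_I(Y_I(s_I)-Y_I(\alpha))$. The same tiling shows that $W(t_{l+1})-W(t_l)=Y_{l+1,N}(t_{l+1})-Y_{l+1,N}(t_l)$. Summing over $l$, we get
\be\label{AW}
A(j)=W(t_j)+Y_{0,N}(0)-Y_{j,N}(t_j).
\ee

We now define a stopping rule for each node, omitting the index $I$. Fix $\eta>0$, and put $\lambda(b)=\eta^{-1}(\sqrt{b/\eta}-1)$ for $b\ge\eta$ and $\lambda(b)=0$ for $b<\eta$. For $b\in\RR$, let $J_b(s)$ be the closed convex hull of
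\[
\{Y(r):\alpha\le r\le s,\ S(r)>b\}.
\]
This interval, which may be empty, increases with $s$ and decreases with $b$. Put
\[
H(s)=\{(x,b):x\in J_b(s)\},\qquad \nu(dx,db)=dx\,d\lambda(b),\qquad \Lambda(s)=\nu(H(s)).
\]
The process $\Lambda$ is adapted, continuous and non-decreasing, and $\Lambda(\alpha)=0$. Define the stopping times
\[
\sigma(u)=\inf\{s:\Lambda(s)\ge u\}\wedge\beta\quad(0<u\le1),\qquad
\tau(b)=\inf\{s:S(s)>b\}\wedge\beta.
\]
For $s\le\sigma(1)$ we have $|J_b(s)|\lambda(b)\le\Lambda(s)\le1$. Also $0\le Y\le4\eta$ before $\tau(4\eta)$, and $\lambda(4\eta)=1/\eta$. Hence the oscillation of $Y$ satisfies
\be\label{osc}
\operatorname*{osc}_{[\tau(b),\sigma(1)]}Y\le\frac1{\lambda(b)}\quad(b>\eta),\qquad
\operatorname*{osc}_{[\alpha,\sigma(1)]}Y\le5\eta.
\ee
Put
\[
\hat Y_I(s)=\int_0^1Y_I(s\wedge\sigma_I(u))\,du,\quad R_I=Y_I-\hat Y_I,\quad
M(s)=\sum_I\bigl(\hat Y_I(s_I)-Y_I(\alpha)\bigr).
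\]
Then $M$ is a continuous martingale, and $W(s)=M(s)+\sum_IR_I(s_I)$.

\begin{lem}\label{l4}
$E\sup_sM(s)^2\le C\eta mK$.
\end{lem}

\begin{proof}
Fix $u$ and put $b_r=4^r\eta$. Let $\sigma_{I,0}=\alpha$, and let $\sigma_{I,r}=\tau_I(b_r)\wedge\sigma_I(u)$ for $r\ge1$. Put
\[
M_r=\sum_I\bigl(Y_I(\sigma_{I,r+1})-Y_I(\sigma_{I,r})\bigr).
\]
These variables vanish when $b_r\ge K$ and $r\ge1$, and $M(T)=\int_0^1\sum_{r\ge0}M_r\,du$.

Fix $r$. If $r=0$, put $V_I=Y_I$. If $r\ge1$, put
\[
V_I=Y_I-\bigl(Y_I(\sigma_{I,r})-\zeta_r\bigr)^+,\qquad \zeta_r=\frac1{\lambda(b_r)}=\frac{\eta}{2^r-1}.
\]
By \eqref{osc}, $0\le V_I\le Y_I$ on $[\sigma_{I,r},\sigma_{I,r+1}]$. We claim that
\[
V(s):=\sum_IV_I(s)\1\{\sigma_{I,r}\le s<\sigma_{I,r+1}\}\le b_{r+1}.
\]
Indeed, the contributing nodes are nested. If $I$ is the largest of them, then $V(s)\le U_I(s)$ by \eqref{U}, and $s<\tau_I(b_{r+1})$.

Let $x_I=V_I(\sigma_{I,r})$ and $y_I=V_I(\sigma_{I,r+1})$ if $\sigma_{I,r}<\sigma_{I,r+1}$, and let $x_I=y_I=0$ otherwise. Then $Ex_I=Ey_I$. Consider the step process
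\[
\Gamma(s)=\sum_I\bigl(y_I\1\{\sigma_{I,r+1}\le s\}-x_I\1\{\sigma_{I,r}\le s\}\bigr),
\]
for which $\Gamma(0-)=0$ and $\Gamma(T)=M_r$. Its jump $\delta\Gamma(s)$ lies between $-V(s)$ and $V(s-)$, so $|\delta\Gamma(s)|\le b_{r+1}$. By optional stopping,
\[
E[\Gamma(T)-\Gamma(\upsilon)|\Fc_\upsilon]=V(\upsilon)\in[0,b_{r+1}]
\]
for every stopping time $\upsilon\le T$. We use this at the times $\sigma_{I,r}$ and $\sigma_{I,r+1}$ in the identity
\[
\Gamma(T)^2=\sum_s\bigl(2(\Gamma(T)-\Gamma(s))+\delta\Gamma(s)\bigr)\,\delta\Gamma(s).
\]
The result is
\[
EM_r^2\le3b_{r+1}\sum_IE(x_I+y_I)=6b_{r+1}\sum_IEx_I.
\]
For $r=0$, \eqref{max} gives $EM_0^2\le24\eta mK$. For $r\ge1$ we have $x_I\le\zeta_r\1\{S_I^*>b_r\}$, and \eqref{max} gives $EM_r^2\le24\zeta_rmK$. Since $\sum_r\sqrt{\zeta_r}\le C\sqrt\eta$, the Minkowski and Doob inequalities complete the proof.
\end{proof}

\begin{lem}\label{l5}
Put $w_I=\sqrt{S_I^*/\eta}\,\1\{S_I^*>\eta\}$. Then
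\[
\sup_s|R_I(s)-R_I'(s)|\le Ce\,(w_I+w_I'),\qquad \Bigl\|\sum_Iw_I\Bigr\|_2\le CmK/\eta.
\]
\end{lem}

\begin{proof}
We omit the index $I$ in the proof of the first bound. If $w=w'=0$, then $\Lambda=\Lambda'=0$ and $R=R'=0$. So assume that $w+w'\ge1$. Fix $s\in[\alpha,\beta]$, put $\upsilon=s\wedge\sigma(1)\wedge\sigma'(1)$, and take the sets $J_b,J_b',H,H'$ at time $\upsilon$.

We have $|Y-Y'|\le e$, and $|S-S'|\le e$ by \eqref{U}. Hence $J_b'$ lies in the $e$-neighbourhood of $J_{b-e}$, which contains $J_b$. Also $J_b'$ is empty for $b\ge S'^*$. The density of $d\lambda$ is at most $1/(2\eta^2)$, so \eqref{osc} gives
\begin{align*}
\nu(H'\setminus H)&\le2e\lambda(S'^*)+\frac1{2\eta^2}\int_\eta^\infty\bigl(|J_{b-e}|-|J_b|\bigr)\,db\\
&=2e\lambda(S'^*)+\frac1{2\eta^2}\int_{\eta-e}^\eta|J_b|\,db\le\frac e\eta\Bigl(2w'+\frac52\Bigr).
\end{align*}
By symmetry, $\vartheta=\nu(H\triangle H')$ satisfies $\vartheta\le7e(w+w')/\eta$. Also $\vartheta\le2$.

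At time $r$, each interval $J_b(r)$ can grow only at the point $Y(r)$. Therefore, with $y_0=Y(\alpha)$,
\[
\hat Y(s)-y_0=\int_H(x-y_0)\,d\nu+\int_{\Lambda(\upsilon)}^1\bigl(Y(s\wedge\sigma(u))-y_0\bigr)\,du.
\]
The same formula holds for $\hat Y'$, with the same $y_0$. By \eqref{osc}, all the integrands are bounded in absolute value by $5\eta+e$. So the first integrals differ by at most $(5\eta+e)\vartheta$.

If $\upsilon<s$, then one of $\Lambda(\upsilon),\Lambda'(\upsilon)$ equals $1$ and the other is at least $1-\vartheta$. If $\upsilon=s$, then the second integrals are $(1-\Lambda(s))(Y(s)-y_0)$ and $(1-\Lambda'(s))(Y'(s)-y_0)$. In both cases they differ by at most $e+(5\eta+e)\vartheta$. Thus
\[
|R(s)-R'(s)|\le2e+2(5\eta+e)\vartheta\le76\,e\,(w+w').
\]

For the second bound, note that $w_I\le K/\eta$. Integrating the first inequality in \eqref{max} gives $E[w_I|\Fc_\alpha]\le2U_I(\alpha)/\eta$. Let $\Xi$ be the sum of $w_I$ over one generation, so that $E\Xi\le2K/\eta$. For a node $I$ of this generation, $w_I$ is $\Fc_\gamma$-measurable. Given $\Fc_\gamma$, the sum over the later nodes of the generation has mean at most $2K/\eta$. Hence $E\Xi^2\le2(3K/\eta)E\Xi\le12K^2/\eta^2$. It remains to add over the generations.
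\end{proof}

By \eqref{AW}, the two lemmas and the Cauchy inequality,
\[
E\max_j|A(j)-A'(j)|\le2\|e\|_2+C\sqrt{\eta mK}+C\|e\|_2\,mK/\eta.
\]
If $\|e\|_2=0$, the assertion is trivial. Otherwise take $\eta=(\|e\|_2^2\,mK)^{1/3}$ and use $e\le K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Put $\Delta_j=\phi^{t_j,t_{j+1}}$, and let
\[
A(j)=\sum_{i<j}Z^{t_i,t_{i+1}},\qquad A'(j)=\sum_{i<j}Z_n^{t_i,t_{i+1}}.
\]
By monotonicity,
\[
d_n(T)\le\max_j|\phi_n^{0,t_j}-\phi^{0,t_j}|+\Bigl(\sum_j\Delta_j^2\Bigr)^{1/2}.
\]
Apply Lemmas \ref{l2} and \ref{l3} to each of the two functionals, without truncation. We obtain
\be\label{red}
E\,d_n(T)\le C\sqrt{K\kappa}+E\max_j|A(j)-A'(j)|.
\ee
This proves (a).

For (b), the martingales $Y_{ij}(s)=Z^{s,t_j}-Z^{s,t_i}$ are continuous, and they remain martingales after the usual augmentation of the filtration. We interpolate the martingales of the chain continuously, in the spirit of \cite{Heath}.

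On an extension of the probability space there is a Brownian motion $B$, independent of $X_n(0)$, such that each $X_n(\frac{k+1}n)$ is a function of $X_n(\frac kn)$ and $B(\frac{k+1}n)-B(\frac kn)$. Indeed, a chain with the law of $X_n$ can be built in this way, and $B$ is then attached to the given chain by a regular conditional distribution. Let $\{\Fc_s'\}$ be the augmented filtration generated by $X_n(0)$ and $B$. All its martingales have continuous versions.

Put $Y_{ij}'(s)=E[\phi_n^{t_i,t_j}|\Fc_s']$. At grid points $s\le t_i$ this equals $Z_n^{s,t_j}-Z_n^{s,t_i}$. Hence $Y'_{ij}\le K$ and $|Y_{ij}'([s])-Y_{ij}(s)|\le2\Ec$. Since $Y_{ij}$ is continuous, the values of $Y_{ij}'$ at neighbouring grid points differ by at most $4\Ec$. The martingale property now gives $|Y_{ij}'(s)-Y_{ij}'([s])|\le4E[\Ec|\Fc_s']$. So
\[
e\le2\Ec+4\sup_sE[\Ec|\Fc_s'],
\]
and $\|e\|_2\le10\eps_2$ by Doob's inequality. Proposition \ref{p1} and \eqref{red} prove (b).
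\end{proof}

\section{Optimality of the rates}

The following theorem shows that Corollary \ref{c2} is sharp in $\eps$. This is a worst-case statement, and particular processes and couplings can have better rates.

\begin{thm}\label{t3}
Let $0<a<1$. There are constants $K,c>0$, depending only on $a$, with the following property. For every sufficiently small $\eps>0$ there are a Markov process and, for arbitrarily large $n$, a Markov chain on the same probability space, whose functionals satisfy \eqref{hold} with $L=1$, $\eps_1\le\eps_2\le\eps$, and
\[
E\,d_n(1)\ge c\,\eps^{a/(a+2)}.
\]
There is also such a family for which $s\mapsto Z^{s,t}$ is continuous and
\[
E\,d_n(1)\ge c\,\eps^{1/3}\log^{2/3}(1/\eps).
\]
\end{thm}

\begin{proof}
Both examples follow one scheme. Divide $[0,1]$ into $N$ equal slots. Let $\theta=\pm1$ be a fair sign, and let an observation process have law $P_\theta$ given $\theta$. A functional grows at a bounded rate $g_\theta\ge0$, which is constant on each slot and is determined by $\theta$ and the observations at the start of the slot. After time $1$ everything is frozen. Let $Z_\theta^{s,t}$ be the $P_\theta$-mean of $\int_s^tg_\theta$ given the observations up to time $s$.

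The state of $X$ consists of the time, the observed past and the label $0$. Its functional is
\[
\phi^{s,t}=\int_s^tE[g_\theta(r)|\Fc_r]\,dr.
\]
Let $n$ be a multiple of $N$. The state of $X_n$ at a grid point consists of the time, the observed past and the label $\theta$. Put $\xi_{n,k}=g_\theta(k/n)/n$. In both examples the relevant part of the past is described by finitely many real numbers, so the states can be taken in a Euclidean space.

We have $Z_n=Z_\theta$ at grid points. Also $Z^{s,t}=E[Z_\theta^{s,t}|\Fc_s]$ is a convex combination of $Z_+^{s,t}$ and $Z_-^{s,t}$. So it is enough to check \eqref{hold} for $Z_\pm$. In both examples $Z_\pm$ are uniformly continuous in $s$ on each half-open slot, and Lipschitz in $t$. Hence, by bounded convergence, a bound $|Z_+-Z_-|\le\delta$ implies $\eps_2\le2\delta$ for large $n$.

Put $\Phi_\pm=\int_0^1g_\pm$. Since $\phi^{0,1}$ is a function of the observations,
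\be\label{lecam}
E\,d_n(1)\ge\frac12\sum_{\pm}E_\pm|\Phi_\pm-\phi^{0,1}|\ge\frac12\int|\Phi_+-\Phi_-|\,d(P_+\wedge P_-).
\ee
By Pinsker's inequality, if the relative entropy of $P_+$ with respect to $P_-$ is at most $1/2$, then $|P_+(A)-P_-(A)|\le1/2$ for every event $A$. For Bernoulli laws with parameters $p_\pm$, the relative entropy is at most $(p_+-p_-)^2/(p_-(1-p_-))$.

\emph{The first example.} Put $h=1/N$, $p=h^{1-a}/2$ and $x=h^{a/2}/4$. At the start of slot $i$ we observe a coin $\omega_i\in\{0,1\}$. Given $\theta$, the coins are independent, with $P_\theta(\omega_i=1)=p(1-\theta x)$. During the slot the functional gains
\[
h^a\omega_i+h(1+\theta x)/2.
\]
The mean gain of a future slot is $h$ for both signs. Hence $|Z_+-Z_-|\le hx$ and $Z_\pm^{s,t}\le3(t-s)^a$. The relative entropy is at most $16Npx^2=1/2$, and $\Phi_+-\Phi_-=x$. By \eqref{lecam},
\[
E\,d_n(1)\ge h^{a/2}/16,\qquad\text{while}\quad\eps_2\le h^{1+a/2}/2.
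\]
Choosing $N$ of order $\eps^{-2/(a+2)}$ proves the first assertion.

\emph{The second example.} Take $q$ complete binary trees with generations $0,\dots,l$, where $l\ge1$ and $q\ge16l$. Give each vertex a slot, so that $N=q(2^{l+1}-1)$. The trees come one after another. Within a tree, a vertex comes first, then its left subtree, then its right subtree. Put
\[
x=\frac1{2\sqrt{ql}},\qquad \chi=\frac xq,\qquad p_+=\frac{1-x}2,\qquad p_-=\frac12.
\]
The roots are \emph{alive}. Each alive inner vertex $v$ receives a new coin $\omega_v$, with $P_\theta(\omega_v=1)=p_\theta$. Both its children are alive if $\omega_v=1$, and all its descendants are dead otherwise. In the slot of an alive inner vertex the functional gains $\chi$ if $\theta=1$, and nothing if $\theta=-1$. In the slot of an alive leaf it gains $1/q$. In the other slots it gains nothing. Since $\chi+2p_+/q=2p_-/q=1/q$, the subtree of any alive vertex has mean total gain $1/q$ for both signs.

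The coins are revealed gradually. During the slot of an alive inner vertex $v$ we observe $B_v(u)+\omega_vu$, $0\le u<\infty$, with the time $u$ compressed into the slot. Here the $B_v$ are independent Brownian motions, independent of the sign and the coins. The conditional probability $\hat p_\theta$ of $\{\omega_v=1\}$ under $P_\theta$ is continuous in time and tends to $\omega_v$ at the end of the slot. Hence $Z_\pm$ are continuous in $s$. So are the conditional law of $\theta$ and the process $Z$. The state only needs to record the revealed coins and the current value of $\hat p_-$. By Bayes' formula, the odds of $\hat p_+$ and $\hat p_-$ have the constant ratio $(1-x)/(1+x)$. Therefore
\[
|\hat p_+-\hat p_-|\le\frac14\log\frac{1+x}{1-x}\le x.
\]

We now estimate $Z_+-Z_-$. Consider the subtree of an alive vertex of height $j$, before its first slot. Let $\delta_j$ be the supremum over $t$ of the difference, between the two signs, of its mean gains up to time $t$. Then $\delta_0=0$. At most one of its two subtrees is cut by $t$, so
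\[
\delta_j\le\chi+(p_--p_+)\frac2q+\frac12\delta_{j-1}=2\chi+\frac12\delta_{j-1}.
\]
Thus $\delta_j\le4\chi$. At an arbitrary time $s$, the future consists of the rest of the current slot, the two subtrees of the current vertex (if it is inner), and a sequence of subtrees whose roots are known to be alive or dead. At most one of all these subtrees is cut by $t$. Therefore
\[
|Z_+-Z_-|\le\chi+2x/q+4\chi=7\chi,\qquad \eps_2\le14\chi.
\]

Let $Q$ be the number of alive inner vertices, so that $\Phi_+-\Phi_-=\chi Q$. Under $P_-$ the alive vertices form $q$ independent critical branching processes with offspring variance $1$. The size of generation $j$ has mean $q$ and variance $qj$. Hence $E_-Q=ql$, $\operatorname{Var}_-Q\le ql^3$, and
\[
P_-(Q<ql/2)\le4l/q\le1/4.
\]
Given the coins, the law of the observations does not depend on $\theta$. By the chain rule, the relative entropy is at most $x^2E_+Q\le x^2ql=1/4$. So $(P_+\wedge P_-)(Q\ge ql/2)\ge1/4$, and \eqref{lecam} gives
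\be\label{low}
E\,d_n(1)\ge\frac{\chi ql}{16}=\frac1{32}\sqrt{\frac lq}=\frac1{32}\bigl(2\chi l^2\bigr)^{1/3}.
\ee

It remains to check \eqref{hold}. The rate is at most $N/q$, so $Z_\pm^{s,s+h}\le hN/q$. In the sequence of later subtrees described above, the members are either whole trees or proper subtrees of distinct heights. An interval of length $h$ contains at most $hq$ of the former and at most $\log_2(1+hN)$ of the latter, and it cuts at most one more. Hence
\[
Z_\pm^{s,s+h}\le h+\frac{4+\log_2(1+hN)}q.
\]
For large $q$ take $l=\lfloor(1/a-1)\log_2q\rfloor-1$. Then $q\ge16l$ and $1/q\le N^{-a}$. The first bound for $h\le1/N$ and the second for $h>1/N$ give \eqref{hold}, with $K$ depending only on $a$. Finally, $l$ is of order $\log(1/\chi)$, and the values of $\chi$ for consecutive $q$ have bounded ratios. So \eqref{low} proves the second assertion.
\end{proof}

\begin{rem}
With $l=1$ the second example satisfies \eqref{hold} with $a=1$. So for $a=1$ the exact order is $\eps^{1/3}$, with or without continuity of $Z$. With $q=16l$ and the partition into slots, we have $K\le2$, $\kappa=1/q\to0$ and $\eps_2=O(\log^{-2}N)$ as $l\to\infty$, while $E\,d_n(1)\ge1/128$. Thus the condition $\eps_2\log^2N\to0$, under which the last term in Theorem \ref{t2}(b) vanishes, cannot be weakened to boundedness of $\eps_2\log^2N$.
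\end{rem}

\section{Invariance principle in terms of transition probabilities}

Let $X$ and $X_n$ be homogeneous, and let $X_n$ take values in a Borel set $\Xf_n\subset\Xf$. Suppose that the $k$-step transition probabilities of $X_n$ have densities $p_{n,k}(x,y)$ with respect to a measure $\nu_n$ on $\Xf_n$. Let $L=1$, $F_n=g_n/n$ and $\mu_n=g_n\nu_n$. Suppose that
\be\label{char}
f^{s,t}(x)=\int_0^{t-s}\int_\Xf p_r(x,y)\,\mu(dy)\,dr,
\ee
where $p_r$ is the transition density of $X$. The following theorem is a counterpart of Theorem 2 of \cite{KK}. It needs only the lower half of a local limit theorem, and its conditions are necessary.

\begin{thm}\label{t4}
Assume \eqref{fdd}, and let the finite measures $\mu_n$ converge weakly to $\mu$. Suppose that
\[
\liminf_{n\to\infty}p_{n,k_n}(x_n,y_n)\ge p_r(x,y)
\]
whenever $k_n/n\to r>0$, $\Xf_n\ni x_n\to x$ and $\Xf_n\ni y_n\to y$. Then \eqref{conv} holds if and only if \eqref{lind} holds for all $c,T>0$ and
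\be\label{mean}
\limsup_{n\to\infty}E\phi_n^{0,t^n}\le E\phi^{0,t},\qquad t\in D.
\ee
\end{thm}

\begin{proof}
Necessity follows from Theorem \ref{t1} and Lemma \ref{l1}. For sufficiency, Skorokhod's representation for the normalized measures $\mu_n$ and Fatou's lemma give
\[
\liminf_n\int p_{n,k_n}(x_n,y)\,\mu_n(dy)\ge\int p_r(x,y)\,\mu(dy).
\]
(If $\mu=0$, this is trivial.) Fatou's lemma in $r$ then gives $\liminf_nf_n^{s^n,t^n}(x_n)\ge f^{s,t}(x)$. Take a coupling with almost sure convergence. By dominated convergence,
\[
E\bigl(Z^{s,t}-Z_n^{s^n,t^n}\bigr)^+\to0.
\]
In particular, $\liminf_nE\phi_n^{0,t^n}\ge E\phi^{0,t}$. Together with \eqref{mean}, this gives $EZ_n^{s^n,t^n}\to EZ^{s,t}$. Hence condition $2'$ holds, and Theorem \ref{t1} applies.
\end{proof}

\begin{ex}
Let $X$ be Brownian motion in $\RR^d$, $d\ge2$, started at $0$. Let $\mu$ be any finite measure that charges no polar set and for which the function \eqref{char} satisfies $f^{0,1}(0)<\infty$. The Revuz correspondence \cite{FOT} gives a continuous additive functional $\phi$ with these characteristics. It is defined first for $s>0$ and then extended to $s=0$ by monotone convergence. The potential of a finite measure is finite outside a polar set, so $f^{0,1}<\infty$ almost everywhere with respect to $\mu$.

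Let $X_n(k/n)=S_k/\sqrt n$, where $S$ is a symmetric, irreducible, aperiodic random walk on $\ZZ^d$ with bounded steps, identity covariance and $S_0=0$. Let $\nu_n$ give mass $n^{-d/2}$ to each point of $\Xf_n=n^{-1/2}\ZZ^d$. Put
\[
\Pi_n(y)=y+[0,n^{-1/2})^d,\qquad g_n(y)=n^{d/2}\mu(\Pi_n(y)).
\]
We show that \eqref{conv} holds.

The hypotheses of Theorem \ref{t4} follow from the central and local limit theorems. We also use the Gaussian bound \cite{HS}
\[
P(S_k=z)\le C(k+1)^{-d/2}\exp\Bigl(-\frac{|z|^2}{C(k+1)}\Bigr).
\]
With a larger $C$, it gives
\[
p_{n,k}(x,y)\le Cp_{Cr}(x',y')
\]
for $k\ge0$, $x'\in\Pi_n(x)$, $y'\in\Pi_n(y)$ and $k+1\le nr\le k+2$. So \eqref{mean} follows from the local limit theorem and dominated convergence.

The same bound gives, for $h\ge1/n$ and $y'\in\Pi_n(y)$,
\[
F_n(y)+f_n^{0,h}(y)\le Cf^{0,Ch}(y').
\]
Hence the expectation in \eqref{lind} is at most
\[
C\int_0^{C(T+1)}\int_{\RR^d}p_r(0,y)\,\1\{Cf^{0,Ch}(y)>c\}\,\mu(dy)\,dr.
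\]
This tends to zero with $h$ by dominated convergence, and Theorem \ref{t4} applies.

The limit measures in \cite{BK} and in Example 4 of \cite{KK} satisfy a dimension condition. Those in \cite{Kul} belong to the Kato class, and those in \cite{Noda} to the local Kato class. No such restriction is present here. For instance, let $d\ge3$, and let $\mu$ have density
\[
\sum_j2^{-j}|y-z_j|^{-2}\1\{|y-z_j|<1\},
\]
where the points $z_j$ are dense in a ball at distance more than $2$ from the origin. The invariance principle holds, although $f^{0,t}(z_j)=\infty$ for all $j$ and all $t>0$.
\end{ex}

\end{document}
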